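\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{On distinct entries with few sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $s$ and all large $n$ there is an $n\times s$ matrix of distinct integers in which the sums of two entries from a common row take at most
$$n^{0.49995}$$
values. Thus the exponent in the distinct sums problem of Solymosi, T\'oth and Tardos does not tend to $1/2$, and Ruzsa's construction of 2004 is not optimal for large $s$. We also prove that his exponent is optimal among linear constructions.
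\end{abstract}

\section{Introduction}

For a real $n\times s$ matrix $A=(a_{ki})$, write
\[
S(A)=\{a_{ki}+a_{kj} : 1\le k\le n,\ 1\le i<j\le s\}.
\]
Let $f_s(n)$ be the least value of $|S(A)|$ when all $sn$ entries of $A$ are distinct. The \emph{distinct sums problem}, also called the sums and entries problem, asks for the order of $f_s(n)$. It is implicit in the work of Solymosi and T\'oth \cite{ST} on distinct distances and was formulated by Tardos \cite{Ta}. The function $f_s(n)$ is nondecreasing in $s$, and the applications depend on its behaviour for large fixed $s$. The known bounds leave the following question open. Here and below, $a\gg b$ and $b\ll a$ both stand for $b=O(a)$.

\begin{ques}\label{half}
Is there, for every $\epsilon>0$, an $s$ such that
$$f_s(n)\gg_{\epsilon} n^{1/2-\epsilon}\,?$$
\end{ques}

The exponent $1/2$ comes from a construction of Ruzsa \cite{Ru}. In constructions we may take the entries from $\Z^d$, since some homomorphism $\Z^d\to\Z$ is injective on the entries and no homomorphism increases the number of sums.

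\begin{example}[Ruzsa]\label{signs}
Let $s$ be even and $d=\binom{s}{s/2}$. Index the coordinates of $\Z^d$ by the sets $I\subset\{1,\dots,s\}$ of size $s/2$. Let $M_i$ be the diagonal matrix whose entry at $I$ is $1$ if $i\in I$ and $-1$ otherwise. For each $t\in\{1,\dots,L\}^d$ form the row
$$(M_1t,1),\ (M_2t,2),\ \dots,\ (M_st,s).$$
This gives $n=L^d$ rows with distinct entries. The coordinate $I$ of $(M_i+M_j)t$ vanishes unless $I$ contains both or neither of $i$ and $j$, which happens for a proportion $\frac{s-2}{2s-2}$ of the sets $I$. Hence
\begin{equation}\label{ruzsa}
f_s(n)\ll_s n^{\frac12-\frac1{2s-2}}.
\end{equation}
For odd $s$ one uses $f_s(n)\le f_{s+1}(n)$.
\end{example}

Three sums from a row determine one of its entries, so $f_3(n)\ge n^{1/3}$ and Example~\ref{signs} is sharp for $s=3$ and $s=4$. Tardos \cite{Ta} used entropy inequalities to prove
$$f_s(n)\gg_\epsilon n^{1/e-\epsilon}$$
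for $s$ large in terms of $\epsilon$. Katz and Tardos \cite{KT} replaced $1/e$ by
\begin{equation}\label{kt}
\frac{10-3e}{24-7e}=0.3711\ldots.
\end{equation}
As far as we know, neither \eqref{ruzsa} nor \eqref{kt} has been improved since.

By the method of Solymosi and T\'oth, a bound $f_s(n)\gg n^{\alpha}$ implies that among any $n$ points in the plane there is one with $\gg n^{4/(5-\alpha)}$ distinct distances to the others \cite{Ta}. A positive answer to Question~\ref{half} would take this method to $n^{8/9-\epsilon}$. Stronger distance bounds have since been obtained in other ways \cite{GK,OA}, but \eqref{kt} remains in use, most recently in the work of Iosevich and Yavicoli \cite{IY} on Falconer's problem.

We answer Question~\ref{half} in the negative. The rows may even have length a power of $n$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $2\le s\le n^{c}$,
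\[
f_s(n)\le n^{0.49995}.
\]
\end{theorem}

This improves the exponent of Example~\ref{signs} for every $s>10^4$. The saving is small and we have not optimized it. What matters is that it does not depend on $s$.

Here is an outline of the construction. As in Example~\ref{signs}, a row consists of signed copies of one vector $t$, but now $t$ is a sparse vector of zeros and ones, and the signs may change from row to row. This freedom enlarges the set of possible sums. We spend it on making all entries of a column satisfy one linear congruence, so that the sums satisfy a congruence too. If the two signs are treated alike, the loss and the gain essentially cancel. We therefore treat them differently: each column has its own random set of coordinates where the sign must be positive, and elsewhere the sign is usually negative. A small overall excess $m$ of negative signs then produces a loss of order $m^2$ and a gain of order $m$.

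Passing from entropies to sets of long words is standard, see \cite{Ru2}. Thinning such sets by a random linear congruence goes back at least to Coppersmith and Winograd \cite{CW}. The closest use we know is by Zong \cite{Zo}, who selects one vector from each parity class in this way to bound the Katz--Tao sum-difference exponent from below. Related entropy arguments are due to Pohoata and Zakharov \cite{PZ} and Shin \cite{Sh}. The new ingredient here is the asymmetric sign rule that varies with the column.

In Section~\ref{linear} we show that some departure from Example~\ref{signs} is necessary. The exponent in \eqref{ruzsa} cannot be lowered by any choice of nonsingular matrices $M_i$, even if $t$ ranges over an arbitrary finite set.

\section{A construction below the square root}

Logarithms are natural, $H$ denotes Shannon entropy, and all random variables take finitely many values.

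Let $T$, $\tau$ and $X$ be random variables such that $X$ is an integer, $T$ is a function of $X$, and $\tau$ is independent of $T$. In the construction, $T$ will be one letter in the name of a row, $\tau$ one letter in the name of a column, and $X$ one coordinate of the corresponding entry. Let $(\tau_1,X_1)$ and $(\tau_2,X_2)$ be conditionally independent copies of $(\tau,X)$ given $T$. In particular $T,\tau_1,\tau_2$ are independent. Put
\[
a=H(T),\qquad h=H(X\mid T,\tau),\qquad g=H(X_1+X_2\mid \tau_1,\tau_2).
\]
Conditioning further on $T$ and $X_2$ shows that $g\ge h$.

\begin{proposition}\label{thin}
Suppose $a,h>0$ and let $\beta>(g-h)/a$. Then there is a $c>0$ such that
$$f_s(n)\le n^{\beta}$$
for all sufficiently large $n$ and all $2\le s\le n^c$.
\end{proposition}

We first deduce Theorem~\ref{main} and then prove the proposition.

\subsection*{Proof of Theorem \ref{main}}

\begin{proof}
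Let $p=1/500$. Let $T=1$ with probability $p$ and $T=0$ otherwise. Independently of $T$, let $\tau=(u,v)$ be given by
\[
(u,v)=\begin{cases}
(1,0)&\text{with probability } 11/30,\\
(1/5,\,4/5)&\text{with probability } 19/30.
\end{cases}
\]
Given $T$ and $\tau$, let $X=T$ with probability $u$ and $X=-T$ with probability $v$. Then $T=|X|$ and $a,h>0$. By Proposition~\ref{thin} it is enough to show that $(g-h)/a<0.49995$.

Write $\eta(x)=-x\log x$, with $\eta(0)=0$. We have
\[
\E u=\frac{1-m}{2},\qquad \E v=\frac{1+m}{2},\qquad\text{where } m=\frac1{75},
\]
and we set
\[
\gamma=\E\eta(u)-\E\eta(v)=\frac{19}{30}\Bigl(\eta\bigl(\tfrac15\bigr)-\eta\bigl(\tfrac45\bigr)\Bigr)=\frac{19}{150}\log\frac{256}{125}>0.0908.
\]
From the definitions,
\begin{equation}\label{ah}
a=p\log\frac1p+\eta(1-p),\qquad h=p\bigl(\E\eta(u)+\E\eta(v)\bigr).
\end{equation}

Given $\tau_1=(u_1,v_1)$ and $\tau_2=(u_2,v_2)$, the sum $X_1+X_2$ takes the values $2$, $-2$ and $0$ with probabilities
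\[
pu_1u_2,\qquad pv_1v_2,\qquad 1-pw,\qquad\text{where } w=u_1u_2+v_1v_2.
\]
The variable $w$ equals $1$, $1/5$ and $17/25$ with probabilities $121/900$, $418/900$ and $361/900$. Thus
\begin{equation}\label{w}
\E w=\frac{1+m^2}{2},\qquad \E w^2=0.338496>\frac13.
\end{equation}
Since $\eta(xy)=x\eta(y)+y\eta(x)$ and $\tau_1,\tau_2$ are independent,
\[
g=\frac{1+m^2}{2}\,p\log\frac1p+p(1-m)\,\E\eta(u)+p(1+m)\,\E\eta(v)+\E\eta(1-pw).
\]
Together with \eqref{ah} this gives the identity
\begin{equation}\label{identity}
2(g-h)-a=m^2p\log\frac1p-2pm\gamma+2\,\E\eta(1-pw)-\eta(1-p).
\end{equation}

For $0\le x\le1$ we have $\eta(1-x)=x-\sum_{k\ge2}\frac{x^k}{k(k-1)}$, and so
\[
x-\frac{x^2}{2}-\frac{x^3}{2}\le\eta(1-x)\le x-\frac{x^2}{2}.
\]
We insert these bounds and \eqref{w} into \eqref{identity}. As $1+\log 500<7.215$, we get
\begin{align*}
\frac{2(g-h)-a}{p}&\le m^2\Bigl(1+\log\frac1p\Bigr)-2m\gamma+\frac p6+\frac{p^2}{2}\\
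&<0.001283-0.002421+0.000334+0.000002<-0.0008.
\end{align*}
Finally $a\le p\,(1+\log 500)<7.215\,p$, whence
\[
\frac{g-h}{a}<\frac12-\frac{0.0008}{14.43}<0.49995. \qedhere
\]
\end{proof}

\subsection*{Thinning by a linear congruence}

\begin{proof}[Proof of Proposition \ref{thin}]
Fix $0<\epsilon<\frac12\min\{a,h\}$ so small that
\begin{equation}\label{eps}
\frac{g-h+4\epsilon}{a-\epsilon}<\beta,
\end{equation}
and let $N$ be large. In this proof $t$, $\sigma$, $x$ and $z$ denote words of length $N$ whose letters are values of $T$, $\tau$, $X$ and $X_1+X_2$ respectively. We regard $x$ and $z$ as vectors in $\Z^N$. Write
$$P(t),\qquad P(x\mid t,\sigma),\qquad R(z\mid\sigma,\sigma')$$
for the $N$-fold products of the law of $T$, the law of $X$ given $(T,\tau)$, and the law of $X_1+X_2$ given $(\tau_1,\tau_2)$.

Suppose $(t,\sigma,\sigma',x,x')$ consists of $N$ independent copies of $(T,\tau_1,\tau_2,X_1,X_2)$, and consider the inequalities
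\begin{align}
P(t)&\le e^{-(a-\epsilon)N},\label{typ1}\\
P(x\mid t,\sigma)&\le e^{-(h-\epsilon)N},\label{typ2}\\
R(x+x'\mid\sigma,\sigma')&\ge e^{-(g+\epsilon)N}.\label{typ3}
\end{align}
The logarithms of the left sides are sums of $N$ independent, identically distributed, bounded variables, with means $-a$, $-h$ and $-g$. By Hoeffding's inequality there is a $\delta\in(0,\epsilon)$, independent of $N$, such that each of \eqref{typ1}--\eqref{typ3} fails with probability at most $e^{-\delta N}$.

Put $s=\lfloor e^{\delta N/3}\rfloor$ and take a prime $q$ with
\[
e^{(h-2\epsilon)N}\le q\le 2e^{(h-2\epsilon)N}.
\]
As $N$ is large, distinct values of $X$ are distinct modulo $q$. Make the following independent random choices: words $\sigma_1,\dots,\sigma_s$, each consisting of $N$ independent copies of $\tau$; a uniformly random homomorphism $\phi:\Z^N\to\F_q$; and uniformly random $y_1,\dots,y_s\in\F_q$. Denote all of these data by $\omega$. For $i<j$ let
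\[
Z_{ij}=\{z: R(z\mid\sigma_i,\sigma_j)\ge e^{-(g+\epsilon)N}\},
\]
so that $|Z_{ij}|\le e^{(g+\epsilon)N}$. All our sums will lie in
\[
Z=\bigcup_{i<j}\{(z,i+j): z\in Z_{ij},\ \phi(z)=y_i+y_j\}\subset\Z^{N+1}.
\]
This set depends only on $\omega$. Averaging over $y_1,\dots,y_s$, we find
\begin{equation}\label{size}
\E|Z|\le\binom s2\frac{e^{(g+\epsilon)N}}{q}\le\frac12e^{(g-h+4\epsilon)N}.
\end{equation}

We now try to build one row. Choose $t$ with law $P$, independently of $\omega$. Let $\lambda_i(x)=P(x\mid t,\sigma_i)$ if this number is at most $e^{-(h-\epsilon)N}$, and let $\lambda_i(x)=0$ otherwise. Put
\[
\mu_i=\sum_x\lambda_i(x),\qquad \Lambda_i=\sum_{x:\ \phi(x)=y_i}\lambda_i(x).
\]
The failure probability of \eqref{typ2} is $\E(1-\mu_i)$, so Markov's inequality gives $\Pr(\mu_i<1/2)\le2e^{-\delta N}$. Condition on $t$ and $\sigma_i$. As $x$ varies, the events $\phi(x)=y_i$ are pairwise independent and have probability $1/q$. Hence $\Lambda_i$ has mean $\mu_i/q$ and variance at most
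\[
\frac1q\sum_x\lambda_i(x)^2\le\frac{e^{-(h-\epsilon)N}}{q}.
\]
If $\mu_i\ge1/2$, then by Chebyshev's inequality $\Lambda_i<1/(4q)$ has conditional probability at most $16qe^{-(h-\epsilon)N}\le32e^{-\epsilon N}$. Altogether,
\begin{equation}\label{mass}
\Pr\Bigl(\Lambda_i<\frac1{4q}\Bigr)\le34e^{-\delta N}.
\end{equation}

If some $\Lambda_i$ is less than $1/(4q)$, we abandon the attempt. Otherwise we choose $x_1,\dots,x_s$ independently given $t$ and $\omega$, taking $x_i=x$ with probability $\lambda_i(x)/\Lambda_i$ for each $x$ with $\phi(x)=y_i$. For $i<j$, the probability that we make this choice and get $x_i+x_j\notin Z_{ij}$ is at most
\[
16q^2\,\E\sum_{x+x'\notin Z_{ij}}\lambda_i(x)\lambda_j(x')\,\mathbf 1[\phi(x)=y_i]\,\mathbf 1[\phi(x')=y_j].
\]
The objects $\lambda_i,\lambda_j,Z_{ij},\phi$ do not depend on $y_i,y_j$, so averaging over $y_i,y_j$ cancels the factor $q^2$. What remains is at most
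\begin{equation}\label{pairs}
16\,\E\sum_{x+x'\notin Z_{ij}}P(x\mid t,\sigma_i)P(x'\mid t,\sigma_j)\le16e^{-\delta N},
\end{equation}
because this last expectation is the failure probability of \eqref{typ3}.

Call the attempt \emph{successful} if $t$ satisfies \eqref{typ1}, the attempt is not abandoned, and $x_i+x_j\in Z_{ij}$ for all $i<j$. By \eqref{mass} and \eqref{pairs}, it is unsuccessful with probability at most
\[
(1+34s+8s^2)e^{-\delta N}=o(1).
\]
By this estimate, \eqref{size} and Markov's inequality, we can fix an $\omega$ for which
\[
|Z|\le e^{(g-h+4\epsilon)N}
\]
and the conditional probability of success is at least $1/2$. Given $\omega$, the word $t$ still has law $P$. So by \eqref{typ1} there are at least $\frac12e^{(a-\epsilon)N}$ words $t$ for which success has positive probability. For each of them fix a successful choice $x_1(t),\dots,x_s(t)$ and form the row
\[
(x_1(t),1),\ (x_2(t),2),\ \dots,\ (x_s(t),s).
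\]
An entry determines its column through the last coordinate. It also determines its row, since $P(x_i(t)\mid t,\sigma_i)>0$ and $T$ is a function of $X$. Thus all entries are distinct. The sum of two entries of a row lies in $Z$, because $x_i(t)+x_j(t)\in Z_{ij}$ and $\phi(x_i(t)+x_j(t))=y_i+y_j$.

Given a large $n$, take the least $N$ with $\frac12e^{(a-\epsilon)N}\ge n$ and keep $n$ of the rows. Then $N=\frac{\log n}{a-\epsilon}+O(1)$, so $|Z|\le n^\beta$ by \eqref{eps}, and $s\ge n^{c}$ with $c=\delta/(4a)$. Smaller values of $s$ are obtained by deleting columns.
\end{proof}

\section{A lower bound for linear constructions}\label{linear}

In Example~\ref{signs} the entries of a row are obtained from one vector by nonsingular linear maps. Here we prove that Ruzsa's exponent is the best possible for constructions of this kind.

\begin{theorem}\label{lin}
Let $s\ge4$, let $M_1,\dots,M_s$ be nonsingular $d\times d$ integer matrices, and let $\Omega\subset\Z^d$ have $n$ elements. Then
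\[
\max_{i<j}|(M_i+M_j)\Omega|\ge n^{\frac12-\frac1{2s-2}}.
\]
\end{theorem}

For even $s$, Example~\ref{signs} gives equality. The proof rests on the following inequality for subspaces. We obtain it from a chain of subspaces of greatest slope, in the manner of Harder and Narasimhan \cite{HN}.

\begin{lemma}\label{sub}
Let $K_1,\dots,K_s$ and $L_1,\dots,L_s$ be subspaces of a finite-dimensional vector space $E$, with $K_i\cap L_i=0$ for every $i$. Then
\[
\frac1{s^2}\sum_{i,j}\dim(K_i\cap L_j)\le\frac14\dim E.
\]
\end{lemma}

\begin{proof}
For a subspace $U$ put $F(U)=\frac1s\sum_i\dim(K_i\cap U)$. This function is monotone and satisfies
\begin{equation}\label{super}
F(U)+F(U')\le F(U\cap U')+F(U+U').
\end{equation}
Let $W_0=0$. As long as $W_{k-1}\ne E$, choose $W_k\supsetneq W_{k-1}$ to maximize
\[
\rho_k=\frac{F(W_k)-F(W_{k-1})}{d_k},\qquad\text{where } d_k=\dim W_k-\dim W_{k-1}.
\]
The process ends with some $W_r=E$, and we put $\rho_{r+1}=0$. The $\rho_k$ are nonnegative. They are also nonincreasing, since if $\rho_{k+1}>\rho_k$ then $W_{k+1}$ would have been a better choice than $W_k$.

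Let $L$ be any subspace and take $U=L\cap W_k$ and $U'=W_{k-1}$ in \eqref{super}. By the maximality of $\rho_k$,
\begin{align*}
F(L\cap W_k)-F(L\cap W_{k-1})&\le F(U+W_{k-1})-F(W_{k-1})\\
&\le\rho_k\bigl(\dim(L\cap W_k)-\dim(L\cap W_{k-1})\bigr).
\end{align*}
Summation by parts gives
\[
F(L)\le\sum_{k=1}^r(\rho_k-\rho_{k+1})\dim(L\cap W_k).
\]
Since $K_j\cap L_j=0$, we have $\dim(L_j\cap W_k)\le\dim W_k-\dim(K_j\cap W_k)$. Taking $L=L_j$ and averaging over $j$, we conclude that
\[
\frac1s\sum_jF(L_j)\le\sum_{k=1}^r(\rho_k-\rho_{k+1})\bigl(\dim W_k-F(W_k)\bigr)=\sum_{k=1}^r\rho_k(1-\rho_k)d_k\le\frac14\dim E. \qedhere
\]
\end{proof}

We also need the discrete Brascamp--Lieb inequality of Christ, Demmel, Knight, Scanlon and Yelick \cite{CDKSY}, in the following form. Let $B_1,\dots,B_r$ be $d\times d$ integer matrices and let $0\le\theta\le1$. If $\dim V\le\theta\sum_k\dim B_kV$ for every subspace $V\subset\Q^d$, then every finite nonempty $\Omega\subset\Z^d$ satisfies
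\begin{equation}\label{bl}
|\Omega|\le\prod_k|B_k\Omega|^{\theta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $V\subset\Q^d$ be a subspace of dimension $\ell$. As $\Q$ is infinite, there is a linear map $\pi:\Q^d\to\Q^\ell$ that is injective on each $M_iV$. In $E=V\times\Q^\ell$ put
\[
K_i=\{(v,\pi M_iv):v\in V\},\qquad L_i=\{(v,-\pi M_iv):v\in V\}.
\]
Then $K_i\cap L_i=0$ and $\dim(K_i\cap L_j)\ge\ell-\dim(M_i+M_j)V$. Lemma~\ref{sub} gives
\[
s(s-1)\ell-2\sum_{i<j}\dim(M_i+M_j)V\le\frac{s^2\ell}{2},
\]
that is,
\[
\dim V\le\frac{4}{s(s-2)}\sum_{i<j}\dim(M_i+M_j)V.
\]
So \eqref{bl} applies to the $\binom s2$ matrices $M_i+M_j$ with $\theta=\frac4{s(s-2)}$, and yields
\[
n\le\Bigl(\max_{i<j}|(M_i+M_j)\Omega|\Bigr)^{\frac{2s-2}{s-2}}. \qedhere
\]
\end{proof}

Theorems~\ref{main} and \ref{lin} show that the linear problem and the general problem have different exponents for large $s$. We have not determined the general exponent. By \eqref{kt} and Theorem~\ref{main}, the number
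\[
\alpha=\lim_{s\to\infty}\ \liminf_{n\to\infty}\frac{\log f_s(n)}{\log n}
\]
satisfies $0.3711<\alpha\le0.49995$.

\begin{ques}
What is the value of $\alpha$, and what is the least $s$ for which the exponent of Example~\ref{signs} can be improved?
\end{ques}

\begin{thebibliography}{99}

\bibitem{CDKSY} M. Christ, J. Demmel, N. Knight, T. Scanlon and K. Yelick, On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups, arXiv:1510.04190.

\bibitem{CW} D. Coppersmith and S. Winograd, Matrix multiplication via arithmetic progressions, \emph{J. Symbolic Comput.} 9 (1990), 251--280.

\bibitem{GK} L. Guth and N. H. Katz, On the Erd\H{o}s distinct distances problem in the plane, \emph{Ann. of Math.} 181 (2015), 155--190.

\bibitem{HN} G. Harder and M. S. Narasimhan, On the cohomology groups of moduli spaces of vector bundles on curves, \emph{Math. Ann.} 212 (1975), 215--248.

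\bibitem{IY} A. Iosevich and A. Yavicoli, Improved dimension bounds for Falconer's distance problem in the plane, arXiv:2610.05500.

\bibitem{KT} N. H. Katz and G. Tardos, A new entropy inequality for the Erd\H{o}s distance problem, in \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, Amer. Math. Soc., 2004, 119--126.

\bibitem{OA} OpenAI, The weak pinned planar distance theorem, preprint, 2026, github.com/openai/math.

\bibitem{PZ} C. Pohoata and D. Zakharov, Generalized arithmetic Kakeya, preprint, 2024.

\bibitem{Ru} I. Z. Ruzsa, A problem on restricted sumsets, in \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, Amer. Math. Soc., 2004, 245--248.

\bibitem{Ru2} I. Z. Ruzsa, Sumsets and entropy, \emph{Random Structures Algorithms} 34 (2009), 1--10.

\bibitem{Sh} T. Shin, A Gaussian lower bound construction for the sum-difference constant, arXiv:2612.36044.

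\bibitem{ST} J. Solymosi and Cs. D. T\'oth, Distinct distances in the plane, \emph{Discrete Comput. Geom.} 25 (2001), 629--634.

\bibitem{Ta} G. Tardos, On distinct sums and distinct distances, \emph{Adv. Math.} 180 (2003), 275--289.

\bibitem{Zo} Y. Zong, Sum-difference entropy and the classical value of repeated GHZ, arXiv:2612.32114.

\end{thebibliography}

\end{document}
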